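\documentclass[reqno]{amsart}

\usepackage[english]{babel}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\newcommand{\IC}{\mathbb{C}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\id}{{\rm id}}

\begin{document}


\title[Reflections and automorphisms of $S^{[2]}$]{Reflections and automorphisms of the Hilbert scheme of two points on a generic projective K3 surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Boissi\`ere, Cattaneo, Nieper-Wisskirchen and Sarti on the automorphisms of the Hilbert square of a projective K3 surface of Picard number one. A non-trivial automorphism acts on the second cohomology as a reflection up to sign, and the criterion in terms of Pell's equations follows by descent. The proof needs neither the second boundary ray of the ample cone nor any theory of Pell's equation.
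\end{abstract}

\maketitle

\section{Introduction}

On a K3 surface, an ample class $D$ of square $2$ comes with an involution which acts on the second cohomology by $u\mapsto (u,D)D-u$. When $D$ generates the Picard group, this is the deck transformation of a double plane (see~\cite{saintdonat}). Beauville~\cite{beauville2} found an involution of the same kind on the Hilbert scheme $S^{[2]}$ of two points on a general quartic surface $S$, and O'Grady~\cite{ogrady} studied such involutions on deformations of Hilbert schemes. Boissi\`ere, Andrea Cattaneo, Nieper-Wisskirchen and Sarti~\cite{BCNS} then showed that, for a generic projective K3 surface $S$ of degree at least~$4$, every non-trivial automorphism of $S^{[2]}$ is of this kind, and they found the degrees in which one exists.

Zuffetti~\cite{zuffetti} gave a second proof by gluing isometries along discriminant groups. The result was extended to birational automorphisms by Debarre--Macr\`i~\cite{DM} (see also \cite[Section~4.3]{debarre}), and to any number of points by Alberto Cattaneo~\cite{cattaneo} and Beri--Cattaneo~\cite{BC}. These works rely on the formulas of Bayer--Macr\`i~\cite[Section~13]{BM} for the boundary rays of the ample and movable cones. The possible action on the N\'eron--Severi lattice is written in terms of a minimal solution of Pell's equation, and the arithmetic of that solution decides whether the action extends to the whole second cohomology.

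In this paper we prove the full theorem of~\cite{BCNS} without these computations (see Section~\ref{ss:main}):

\begin{theorem}\label{thm:main}
Let $S$ be a complex algebraic K3 surface whose Picard group is generated by a class $H$ of square $2t$, where $t\geq 2$. The group $\Aut(S^{[2]})$ is non-trivial exactly when the following two conditions, which are equivalent, hold:
\begin{enumerate}
\item\label{item1} $t$ is not a square, the equation $x^2-ty^2=-1$ is solvable in integers, and the equation $x^2-4ty^2=5$ is not;
\item\label{item2} some ample class $D\in\NS(S^{[2]})$ has square $2$.
\end{enumerate}
In that case there is only one such class $D$ and only one non-trivial automorphism. The latter is a non-symplectic involution, and it acts on $H^2(S^{[2]},\IZ)$ as the reflection $u\mapsto (u,D)D-u$ in the span of $D$.
\end{theorem}

The proof has two independent halves. In Proposition~\ref{prop:aut} we see that a non-trivial automorphism acts, up to sign, as the reflection in a hyperplane. Integrality forces the primitive normal vector to have square $\pm2$, and an invariant ample class determines the signs. In Proposition~\ref{prop:pell} we show that (\ref{item1}) and (\ref{item2}) are equivalent by comparing a class of square $2$ with a wall class. If their product is positive, the first reflects the second to a smaller one. If it is negative and the wall class has square $-2$, the roles are exchanged.

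Like the earlier proofs, ours uses the faithfulness of the action on $H^2$, the Torelli theorem with Markman's monodromy result, and the numerical description of the walls of the ample cone. We need the last of these only in its general form (Theorem~\ref{thm:walls}), from which the formulas for the boundary rays are derived by a further computation. Apart from these results and the basic facts of Section~\ref{ss:facts}, everything is proved below. In particular we do not use the structure of the set of solutions of Pell's equation, the group $O(\NS(S^{[2]}))$ or discriminant forms. Nor do we need the results on $2$-very ample line bundles, natural automorphisms, $\Aut(S)$, symplectic involutions and invariant lattices that are quoted in~\cite{BCNS}.

\section{Preliminary results}

Throughout, $S$ is as in Theorem~\ref{thm:main}, with $H$ chosen ample. In particular $t\geq2$.

\subsection{Basic facts on the Hilbert scheme $S^{[2]}$}\label{ss:facts}

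Put $\Lambda:=H^2(S^{[2]},\IZ)$, with the Beauville--Bogomolov form. By~\cite{beauville1} there is an orthogonal decomposition
$$
\Lambda=H^2(S,\IZ)\oplus\IZ\delta,\qquad \delta^2=-2,
$$
compatible with the Hodge structures, where $2\delta$ is the class of the exceptional divisor of the Hilbert--Chow morphism $\rho\colon S^{[2]}\to S^{(2)}$. If $h\in\Lambda$ is the class of $H$, then
$$
N:=\NS(S^{[2]})=\IZ h\oplus\IZ\delta,\qquad (bh-a\delta,\,yh-x\delta)=2(tby-ax).
$$
The lattice $N$ is primitive in $\Lambda$ and has signature $(1,1)$. Its orthogonal complement~$T$ has rank $21$.

The class $h$ is the pull-back by $\rho$ of an ample class, and $-\delta$ is $\rho$-ample. So $h-\eta\delta$ is ample for all small $\eta>0$, and $h$ spans one of the two boundary rays of the ample cone.

\subsection{Basic results on the group $\Aut(S^{[2]})$}

For $v\in N$ with $v^2\neq0$, we denote by
$$
R_v(u):=u-\frac{2(u,v)}{v^2}\,v
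$$
the reflection of $\Lambda\otimes\IQ$ in the hyperplane $v^\perp$. It preserves $\Lambda$ and $N$ if $v^2=\pm2$. The reflection in the span of $v$ is $-R_v$.

An automorphism $f$ of $S^{[2]}$ induces a Hodge isometry $f^*$ of $\Lambda$ which preserves the ample cone. We quote three general results about this action.

\begin{theorem}[Beauville, Markman, Verbitsky]\label{thm:torelli}\leavevmode
\begin{enumerate}
\item[(a)] The map $\Aut(S^{[2]})\to O(\Lambda)$, $f\mapsto f^*$, is injective \cite[Proposition~10]{beauville2}.
\item[(b)] If $v^2=2$, then $-R_v$ is a monodromy operator \cite[Theorem~9.1]{markman}.
\item[(c)] A monodromy operator which is a Hodge isometry and sends some ample class to an ample class is induced by an automorphism \cite{verbitsky}, \cite[Theorem~1.3]{markman}.
\end{enumerate}
\end{theorem}

\section{The ample cone of $S^{[2]}$}

Let $X$ be a projective hyperk\"ahler fourfold which is a deformation of the Hilbert square of a K3 surface. We call $w\in\NS(X)$ a \emph{wall class} if either $w^2=-2$, or $w^2=-10$ and $(w,u)$ is even for all $u\in H^2(X,\IZ)$. The next result comes from the work of Hassett--Tschinkel~\cite{HT}, Markman~\cite{markman}, Bayer--Macr\`i~\cite{BM}, Bayer--Hassett--Tschinkel~\cite{BHT} and Mongardi~\cite{mongardi}; see \cite[Theorem~5.1]{DM}.

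\begin{theorem}\label{thm:walls}
The ample cone of $X$ is a connected component of the set of classes in $\NS(X)\otimes\IR$ which have positive square and are orthogonal to no wall class.
\end{theorem}

We return to $S^{[2]}$. Since $h$ is primitive in the unimodular lattice $H^2(S,\IZ)$, there is a class $e\in\Lambda$ with
$$
(e,h)=1,\qquad (e,\delta)=0.
$$
Since moreover $(\delta,\Lambda)=2\IZ$, the wall classes are the $yh-x\delta\in N$ such that
\begin{equation}\label{eq:walls}
x^2-ty^2=1,\qquad\text{or}\qquad x^2-ty^2=5\ \text{ with $y$ even}.
\end{equation}
Let $Q:=\{yh-x\delta\in N\mid x>0,\ y>0\}$.

\begin{lemma}\label{lem:ample}
A class $D\in N$ of positive square is ample if and only if $D\in Q$ and $(D,w)>0$ for every wall class $w\in Q$.
\end{lemma}

\begin{proof}
Write $D=bh-a\delta$. The real classes of positive square form two convex cones, distinguished by the sign of the coefficient of $h$. By Theorem~\ref{thm:walls}, $D$ is therefore ample if and only if $b>0$ and, for each wall class $w=yh-x\delta$, the product $(D,w)$ has the same sign as $(h-\eta\delta,w)=2(ty-\eta x)$ for small $\eta>0$. Up to the sign of $w$, either $w=\delta$ or $y>0$. For $w=\delta$ the condition is $a>0$. For $y>0$ it is $(D,w)>0$, which follows from $a,b>0$ unless $x>0$.
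\end{proof}

\section{The Hodge isometries of $H^2(S^{[2]},\IZ)$}

The first lemma is standard (see \cite[Corollary~3.3.5]{huybrechts}) and also appears in \cite{zuffetti,BC}. The second is a shorter form, valid for both signs of $v^2$, of the divisibility argument in \cite[Lemma~5.2]{BCNS}.

\begin{lemma}\label{lem:sign}
A Hodge isometry $g$ of $\Lambda$ acts on $T$ as $\varepsilon\,\id$ with $\varepsilon=\pm1$.
\end{lemma}

\begin{proof}
Let $\sigma$ span $H^{2,0}(S^{[2]})$. An integral class orthogonal to $\sigma$ lies in $N$, so $u\mapsto(u,\sigma)$ embeds $T$ in $\IC$. As $g$ preserves $\IC\sigma$, it acts on $T\subset\IC$ as multiplication by a complex number $\varepsilon$. The eigenvalues of an isometry other than $\pm1$ come in pairs $\lambda,\lambda^{-1}$, and $T$ has odd rank. So $g(u)=\pm u$ for some non-zero $u\in T$, and $\varepsilon=\pm1$.
\end{proof}

\begin{lemma}\label{lem:reflection}
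Let $v\in N$ be primitive with $v^2\neq0$. If $R_v$ preserves $\Lambda$, then $v^2=\pm2$.
\end{lemma}

\begin{proof}
Write $v=bh-a\delta$ and $v^2=2n$. Then $e-R_v(e)=\frac bn v$ is integral, so $n$ divides $b$. Hence $n$ also divides $a^2=tb^2-n$. Since $a$ and $b$ are coprime, $n=\pm1$.
\end{proof}

\section{The automorphism group of $S^{[2]}$}

We first determine how an automorphism can act. The use of the two boundary rays of the ample cone is familiar in Picard number two; see Oguiso~\cite{oguiso}.

\begin{prop}\label{prop:aut}
If $f\in\Aut(S^{[2]})$ is not the identity, then $f^*=-R_D$ for an ample class $D\in N$ of square $2$.
\end{prop}

\begin{proof}
Put $g:=f^*$ and let $\varepsilon$ be the sign given by Lemma~\ref{lem:sign}.

Suppose that $\det(g|_N)=1$. Then $g$ preserves the ample cone and the orientation of the plane $N\otimes\IR$, hence each boundary ray. So $g(h)=h$, and then $g(\delta)=\delta$. By Theorem~\ref{thm:torelli}(a) we have $g\neq\id$, so $\varepsilon=-1$. But then $R_h=-gR_\delta$ preserves $\Lambda$, which contradicts Lemma~\ref{lem:reflection} because $h^2\geq4$.

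Thus $\varepsilon g$ is the identity on $T$ and has determinant $-1$ on $N$. An isometry of determinant $-1$ of a non-degenerate plane is a reflection, so $\varepsilon g=R_v$ for a primitive $v\in N$, and $v^2=\pm2$ by Lemma~\ref{lem:reflection}. As $g^2=\id$, the sum of an ample class and its image is an ample class $A$ fixed by $g$.

If $\varepsilon=1$, then $(A,v)=0$, so $v^2=-2$ since $N$ has signature $(1,1)$. This contradicts Theorem~\ref{thm:walls}. Hence $g=-R_v$, and $A$ is a multiple of $v$. One of the classes $\pm v$ is therefore ample, of square $2$.
\end{proof}

\subsection{Classes of square two}

The second implication below is a version of the classical argument which moves a class on a K3 surface into the nef cone by $(-2)$-reflections (see \cite[Section~8.2]{huybrechts}, and \cite[Section~6]{markman} in higher dimension). The first runs the same descent with the roles of the two classes exchanged.

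\begin{prop}\label{prop:pell}
Conditions {\rm(\ref{item1})} and {\rm(\ref{item2})} of Theorem~\ref{thm:main} are equivalent. When they hold, the class $bh-a\delta\in Q$ of square $2$ with smallest $b$ is ample.
\end{prop}

\begin{proof}
The equation $x^2-ty^2=-1$ is solvable if and only if $N$ contains a class of square $2$. By~\eqref{eq:walls}, the equation $x^2-4ty^2=5$ is solvable if and only if $N$ contains a wall class of square $-10$. A class of either kind has both coordinates non-zero, because $t\geq2$ and $5$ is not a square. Changing their signs as needed gives a class of the same kind in $Q$.

Consider a class $D=bh-a\delta\in Q$ of square $2$ and a wall class $w=yh-x\delta\in Q$. Put
$$
m:=\tfrac12(D,w)=tby-ax,\qquad k:=bx-ay.
$$
We have $k>0$, since $a/b<\sqrt t<x/y$. Expanding and using $tb^2-a^2=1$, we get
\begin{equation}\label{eq:descent}
ak+bm=y,\qquad xk-ym=(x^2-ty^2)\,b.
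\end{equation}

Assume (\ref{item2}) and take $D$ ample; it lies in $Q$ by Lemma~\ref{lem:ample}. Then $a^2-tb^2=-1$, and $t$ is not a square because two positive squares cannot differ by $1$. Suppose that there are wall classes of square $-10$, and take one, $w\in Q$, with $y$ minimal. By Lemma~\ref{lem:ample} we have $m>0$. Now $R_D(w)=w-2mD$ is again a wall class of square $-10$, and by~\eqref{eq:descent} its coefficient of $h$ has absolute value
$$
|y-2bm|=|ak-bm|<ak+bm=y.
$$
This contradicts the choice of $w$ and proves (\ref{item1}).

Assume (\ref{item1}) and take $D\in Q$ of square $2$ with $b$ minimal. Let $w\in Q$ be any wall class; by hypothesis $x^2-ty^2=1$. Since $(ax)^2\equiv-1\pmod t$ and $t\geq 2$, we have $m\neq0$. If $m<0$, then $R_w(D)=D+2mw$ has square $2$, and by~\eqref{eq:descent} its coefficient of $h$ has absolute value
$$
|b+2ym|=|xk+ym|<xk-ym=b.
$$
This contradicts the choice of $D$. So $m>0$ for every such $w$, and $D$ is ample by Lemma~\ref{lem:ample}.
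\end{proof}

\subsection{Main result}\label{ss:main}

It remains to construct the involution, which we do by the Torelli theorem as in~\cite{BCNS}, and to check uniqueness.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The two conditions are equivalent by Proposition~\ref{prop:pell}. If $\Aut(S^{[2]})$ is non-trivial, then (\ref{item2}) holds by Proposition~\ref{prop:aut}.

Conversely, let $D$ be any ample class of square $2$. The Hodge isometry $-R_D$ fixes~$D$, so by Theorem~\ref{thm:torelli}(b),(c) it is induced by an automorphism $f$. Since $-R_D$ acts as $-1$ on $H^{2,0}(S^{[2]})$, this automorphism is non-trivial and non-symplectic.

By Proposition~\ref{prop:aut}, every non-trivial automorphism has determinant $-1$ on~$N$. This determinant thus embeds $\Aut(S^{[2]})$ in $\{\pm1\}$, so $f$ is an involution and is the only non-trivial automorphism. Finally, $D$ is unique because it is the ample generator of the lattice of classes fixed by $f^*$.
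\end{proof}

\section{Examples}

\subsection{The case of even $t$}

Here $x^2-4ty^2=5$ has no solution modulo $8$, so the involution exists if and only if $x^2-ty^2=-1$ is solvable. For $t=a^2+1$ with $a$ odd and positive, Proposition~\ref{prop:pell} gives $D=h-a\delta$. The values $a=1$ and $a=3$ give Beauville's involution~\cite{beauville2} and the involution in degree $20$ of~\cite[Section~6.2]{BCNS}.

\subsection{The cases $t=5$ and $t=13$}

For $t=5$, the smallest class of square $2$ in $Q$ is $h-2\delta$. It is orthogonal to the wall class $2h-5\delta$ of square $-10$, and $\Aut(S^{[2]})$ is trivial. For $t=13$ there is no wall class of square $-10$, because $5$ is not a square modulo $13$. The smallest class of square $2$ in $Q$ is $D=5h-18\delta$. It is ample, and $-R_D$ is induced by an involution.

\end{document}
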